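\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cond}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Stable ideals and the failure of Wilf's inequality for curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

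\begin{abstract}
We use stable ideals to construct reduced curve singularities that violate
Wilf's inequality, in every embedding dimension at least $107$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension one whose
normalization $\bar R$ is a finite $R$-module, and let $\cond=R:\bar R$ be its
conductor. We say that $R$ satisfies \emph{Wilf's inequality} if
\begin{equation}\label{wilf}
\ell(\bar R/\cond)\le \edim(R)\,\ell(R/\cond).
\end{equation}
For numerical semigroup rings this is the conjecture made by Wilf in 1978
\cite{Wilf}. It is known for semigroups with at most three generators
\cite{FGH} and for those whose conductor is at most three times the
multiplicity \cite{Eliahou}. Zhai proved an asymptotic form \cite{Zhai}, and a
recent preprint announces the conjecture for almost every numerical semigroup
\cite{Almost}.

Moscariello and Sammartano raised the problem of whether, and when,
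\eqref{wilf} holds for an arbitrary ring $R$ as above \cite[Question 9]{MS}. As
they recall, a classical inequality settles the case where the type of $R$ is
less than its embedding dimension. D'Anna and Moscariello came back to the
problem in \cite{DM}, in connection with an upper bound for the multiplicity.
To our knowledge, no ring violating \eqref{wilf} was known.

In this paper we show that Wilf's inequality is false in this generality. Over
any algebraically closed field of characteristic not two, and for each
$\nu\ge107$, there are complete reduced rings of embedding dimension $\nu$ for
which the left side of \eqref{wilf} exceeds the right side by as much as we
like. There are local domains with the same property. These rings have many
analytic branches, so they do not contradict Wilf's conjecture for numerical
semigroups.

We phrase our argument in terms of the work of Dao and Lindo on stable trace ideals
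\cite{DL}. There the conductor is viewed as a stable trace ideal, and the trace
of a stable ideal is recovered from its endomorphism ring. From this viewpoint
\eqref{wilf} is a statement about stable ideals, and passing to the trace can
only make a failure worse. So we never have to compute a conductor. We may
choose an ideal in a power series ring first, and then look for a curve on
which it becomes stable.

The paper is arranged as follows. The reduction just described occupies the
preliminary section. In Section \ref{sec_build} we attach to each reduced curve
$Y\subset\PP^{\nu-1}$ a ring $R$ of embedding dimension $\nu$ such that
\[
\nu\,\ell(R/\cond)-\ell(\bar R/\cond)\le(\nu-1)\deg Y+\chi(Y,\Omega_Y).
\]
It remains to find curves of small degree whose sheaf of K\"ahler differentials
has very negative Euler characteristic.

Section \ref{sec_lines} supplies the local ingredient. It is a union of $4096$
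lines, built from the $3\times4$ matrices over $\FF_2$, which contributes
negatively to $\chi(Y,\Omega_Y)$. Comparing the differentials of a curve with
those of its normalization is an old theme, see \cite{Berger,Zariski}. Our
computation comes down to a finite analogue of Gleason's theorem on frame
functions \cite{Gleason}.

In Section \ref{sec_main} we place many copies of this singularity on a curve
of small degree and prove the main result, Theorem \ref{main}. For this we pull
back a configuration of elliptic curves by multiplication on an abelian
variety, a device familiar from Hirzebruch's examples \cite{Hirzebruch}.
Finally, Section \ref{sec_app} treats domains, records a weaker inequality that
does hold for all $R$, and lists what remains open.

\section{Preliminaries}
In this section $(R,\m)$ is a Cohen-Macaulay local ring of dimension one, not a
discrete valuation ring, and $\bar R$ is finite over $R$. Colons are taken in
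the total quotient ring, and lengths are taken over $R$. An ideal is
\emph{regular} if it contains a nonzerodivisor. A regular ideal $J$ is
\emph{stable} if $J\cong\End_R(J)$; see \cite{Lipman} and
\cite[Proposition 3.2]{DL}. Its \emph{trace} is $\tr J=(R:J)J$, which depends
only on the isomorphism class of $J$.

\begin{lem}[{\cite[Propositions 3.2 and 3.10]{DL}}]\label{lem_stable}
Let $J$ be a regular ideal and $B=J:J$. Then $J$ is stable if and only if
$J=zB$ for a nonzerodivisor $z\in J$. In that case $\tr J=R:B$ and
$J/J^2\cong B/J$.
\end{lem}

\begin{proof}
An isomorphism $B\cong J$ is multiplication by the image $z$ of $1$. If $J=zB$,
then $\tr J=\tr B=(R:B)B=R:B$, and multiplication by $z$ carries $B/J$ onto
$J/J^2$.
\end{proof}

\begin{dfn}
The \emph{Wilf number} of a stable ideal $J\subseteq\m$ is\[
w(J)=\edim(R)\,\ell(R/J)-\ell(J/J^2).
\]
\end{dfn}

The ring $\bar R$ is a finite product of semilocal principal ideal domains.
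Hence $\cond$ is a stable trace ideal with endomorphism ring $\bar R$. We put
\[
W(R)=w(\cond)=\edim(R)\,\ell(R/\cond)-\ell(\bar R/\cond),
\]
so that \eqref{wilf} reads $W(R)\ge0$.

\begin{lem}\label{lem_trace}
Let $J$ be a stable ideal of $R$ with $J:J=\bar R$. Then $\tr J=\cond$ and
$W(R)\le w(J)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_stable} we have $J\subseteq\tr J=\cond$ and
$\ell(J/J^2)=\ell(\bar R/J)$. Therefore
$w(J)-W(R)=(\edim(R)-1)\,\ell(\cond/J)\ge0$.
\end{proof}

From now on $k$ is an algebraically closed field, and differentials are taken
over $k$.

\section{Building a ring around a stable ideal}\label{sec_build}

Here we turn a projective scheme into a curve singularity, with control on the
Wilf number.

\begin{setup}\label{setup_Y}
Let $S=k[x_1,\dots,x_\nu]$ and let $(P,\n)$ be its completion at the origin.
Let $Y\subset\PP^{\nu-1}$ be a nonempty reduced closed subscheme with radical
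homogeneous ideal $I$. Consider the homogeneous ideal
\[
K=\{f\in I\mid \partial f/\partial x_i\in I\text{ for all }i\},
\]
which contains $I^2$. Put $H(d)=\dim_k(S/I)_d$ and $\gamma(d)=\dim_k I_d/K_d$.
\end{setup}

\begin{prop}\label{prop_build}
Assume Setup \ref{setup_Y}, and let $d\ge2$ be such that $K_{d-1}\ne0$. There
is a complete reduced local $k$-algebra $R$ of dimension one, with residue
field $k$, embedding dimension $\nu$ and smooth branches, such that
\[
W(R)\le(\nu+d)H(d)-(d+1)H(d+1)-\gamma(d).
\]
\end{prop}

\begin{proof}
The ideal that we shall make stable is $\mathfrak a=I_dP+\n^{d+1}$. Put
\[
\rho=\gamma(d)+H(d+1),\qquad \sigma=\dim_kK_d=\dim_kS_d-H(d)-\gamma(d).
\]

First we choose the branches. For a nonzero $a\in k^\nu$ in the cone over $Y$
and any $b\in k^\nu$, define a linear form on $I_d\oplus S_{d+1}$ by
\[
\lambda_{a,b}(f,h)=\sum_i b_i\frac{\partial f}{\partial x_i}(a)+h(a).
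\]
As $Y$ is reduced, the common kernel of all these forms is
$K_d\oplus I_{d+1}$, which has codimension $\rho$. So we can pick $\rho$ pairs
$(a_j,b_j)$ whose forms $\lambda_j$ are linearly independent. Next pick points
$q_1,\dots,q_\sigma\in k^\nu$ such that evaluation at them is an isomorphism
$K_d\to k^\sigma$. These points are nonzero. Set $\mu_l(f,h)=f(q_l)$. The
$\lambda_j$ vanish on $K_d\oplus0$, while the $\mu_l$ are independent there.
Hence the $\rho+\sigma$ forms $\lambda_j,\mu_l$ are linearly independent.

Let $B=k[[t]]^{\rho+\sigma}$. Define $\varphi\colon P\to B$ by substituting
\[
x=ta_j+t^2b_j\quad(1\le j\le\rho),\qquad x=tq_l\quad(1\le l\le\sigma),
\]
and let $R=\varphi(P)$. It is a complete reduced local ring with residue field
$k$. Since the $a_j$ and $q_l$ are nonzero, $P$ maps onto each factor of $B$,
and $\n B=tB$. In particular $B$ is finite over $R$, and $\dim R=1$.

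Now we show that $J=\mathfrak aR$ is stable. Let $z\in B$ have component
$t^{d+1}$ in the first $\rho$ factors and $t^d$ in the others. An element of
$\mathfrak a$ has the form $F=f+h+F'$ with $f\in I_d$, $h\in S_{d+1}$ and
$F'\in\n^{d+2}$. As $f(a_j)=0$, we get
\begin{align*}
F(ta_j+t^2b_j)&\equiv\lambda_j(f,h)\,t^{d+1}\pmod{t^{d+2}},\\
F(tq_l)&\equiv\mu_l(f,h)\,t^{d}\pmod{t^{d+1}}.
\end{align*}
Thus $J\subseteq zB$. By the independence of the forms, $J$ maps onto
$zB/tzB=zB/\n zB$. Nakayama's lemma gives $J=zB$. So $z$ is a nonzerodivisor of
$R$ with $zB\subseteq R$, whence $B=\bar R$ and the branches of $R$ are smooth.
The ideal $J$ is stable, $J:J=\bar R$, and
\[
\ell(J/J^2)=\ell(B/zB)=(d+1)\rho+d\sigma.
\]

Next, $\edim R=\nu$. Otherwise $\ker\varphi$ contains an element with nonzero
linear part $L$, and $L(q_l)=0$ for all $l$. For $0\ne f\in K_{d-1}$, the
product $Lf$ is then a nonzero element of $K_d$ vanishing at every $q_l$. This
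contradicts the choice of the $q_l$.

Finally, $\ell(R/J)\le\ell(P/\mathfrak a)=\binom{d+\nu-1}{\nu}+H(d)$, and
$\nu\binom{d+\nu-1}{\nu}=d\dim_kS_d$. Lemma \ref{lem_trace} yields
\[
W(R)\le w(J)\le d\dim_kS_d+\nu H(d)-(d+1)\rho-d\sigma .
\]
Substituting the values of $\rho$ and $\sigma$ gives the stated bound.
\end{proof}

\begin{ex}
If $Y$ consists of $s$ points and $d\gg0$, then $H(d)=H(d+1)=s$ and
$\gamma(d)=(\nu-1)s$. The bound is exactly $0$. So already the simplest choice
of $Y$ leaves no room in Wilf's inequality.
\end{ex}

For a curve, the bound does not depend on $d$ once $d$ is large.

\begin{thm}\label{thm_curve}
Let $\nu\ge3$ and let $Y\subset\PP^{\nu-1}$ be a reduced closed subscheme of
pure dimension one. There is a complete reduced local $k$-algebra $R$ of
dimension one, with residue field $k$, embedding dimension $\nu$ and smooth
branches, such that
\[
W(R)\le(\nu-1)\deg Y+\chi(Y,\Omega_Y).
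\]
\end{thm}

\begin{proof}
Write $D=\deg Y$ and $\PP=\PP^{\nu-1}$, and take $d\gg0$. Then $K_{d-1}\ne0$,
because $K\supseteq I^2\ne0$. Also $H(j)=\chi(\OO_Y(j))$ for $j\ge d-1$, so
$H(d\pm1)=H(d)\pm D$.

Let $\mathcal I$ be the ideal sheaf of $Y$. Let $\mathcal K$ and $\mathcal N$
be the kernel and the image of the conormal map
$\mathcal I\to\Omega_\PP|_Y$. We have exact sequences
\begin{gather*}
0\to\mathcal N\to\Omega_\PP|_Y\to\Omega_Y\to0,\\
0\to\Omega_\PP|_Y\to\OO_Y(-1)^{\nu}\to\OO_Y\to0,
\end{gather*}
the second being the restricted Euler sequence. The composite
$\mathcal I(d)\to\OO_Y(d-1)^\nu$ sends $f\in I_d$ to its vector of partial
derivatives. Hence $H^0(\mathcal K(d))=K_d$, and Serre vanishing gives
$\gamma(d)=\chi(\mathcal N(d))$.

The sheaf $\Omega_Y$ has rank one on each component of $Y$, so
$\chi(\Omega_Y(d))=dD+\chi(\Omega_Y)$. The two sequences now give
\begin{align*}
\gamma(d)&=\nu H(d-1)-H(d)-dD-\chi(\Omega_Y)\\
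&=(\nu-1)H(d)-(\nu+d)D-\chi(\Omega_Y).
\end{align*}
The bound of Proposition \ref{prop_build} therefore equals
\[
(\nu-1)H(d)-(d+1)D-\gamma(d)=(\nu-1)D+\chi(\Omega_Y).\qedhere
\]
\end{proof}

\begin{ex}
If $Y$ is smooth and connected of genus $g$, the bound is
$(\nu-1)\deg Y+g-1$, which is positive. Singular curves are needed to make it
negative.
\end{ex}

\section{Differentials of a union of lines}\label{sec_lines}

We now look for a singularity that lowers the Euler characteristic of
$\Omega_Y$.

\begin{dfn}
Let $Y$ be a reduced curve over $k$ with normalization
$\pi\colon\tilde Y\to Y$, and let
$\theta\colon\Omega_Y\to\pi_*\Omega_{\tilde Y}$ be the natural map. For a
closed point $y\in Y$ put
\[
\kappa(Y,y)=\dim_k\ker\theta_y-\dim_k\coker\theta_y.
\]
\end{dfn}

The kernel and cokernel of $\theta$ are supported at the singular points, and
they can be computed after completion. So $\kappa(Y,y)$ depends only on the
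complete local $k$-algebra of $Y$ at $y$. When $Y$ is projective,
\begin{equation}\label{euler}
\chi(Y,\Omega_Y)=\chi(\tilde Y,\Omega_{\tilde Y})+\sum_y\kappa(Y,y).
\end{equation}

\begin{setup}\label{setup_G}
Assume $\operatorname{char}k\ne2$. Let $G=\FF_2^3\otimes\FF_2^4$ be the
additive group of $3\times4$ matrices over $\FF_2$. The numbers of matrices of
rank $0,1,2,3$ are
\[
1,\qquad 7\cdot15=105,\qquad 1470,\qquad 15\cdot14\cdot12=2520 .
\]
Let $\Sigma\subset G$ be the set of the $106$ matrices of rank at most one. For
each of the $4096$ characters $\psi\colon G\to\{\pm1\}\subset k$, take the line
in $k^\Sigma$ spanned by $(\psi(s))_{s\in\Sigma}$. These lines are distinct,
since $\psi(0)=1$ and $\Sigma$ generates $G$. Let $Z$ be their union.
\end{setup}

A \emph{word of length $d$ for $g\in G$} is a tuple
$(s_1,\dots,s_d)\in\Sigma^d$ with sum $g$. One exists if and only if
$\rank g\le d$. The letters that occur in such words form the set
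\[
\Sigma_{d,g}=\{s\in\Sigma\mid\rank(g+s)\le d-1\}.
\]
Call a function $\alpha\colon\Sigma_{d,g}\to k$ \emph{balanced} if
$\alpha(s_1)+\dots+\alpha(s_d)$ is the same for all words of length $d$ for
$g$.

\begin{lem}\label{lem_add}
Let $U$ be an $\FF_2$-vector space of dimension at least two. Suppose that
$\phi\colon U\setminus\{0\}\to k$ satisfies $\phi(u+u')=\phi(u)+\phi(u')$
whenever $u,u'$ are linearly independent. Then $\phi=0$.
\end{lem}

\begin{proof}
Given $u\ne0$, choose $u'$ independent of it. Then
$\phi(u')=\phi(u+u')+\phi(u)=\phi(u')+2\phi(u)$, and $2\ne0$ in $k$.
\end{proof}

\begin{lem}\label{lem_frame}
If $d\ge3$ and $\rank g\le d$, then every balanced function on $\Sigma_{d,g}$
is constant.
\end{lem}

\begin{proof}
Let $\alpha$ be balanced and $r=\rank g$. Let $C$ and $T$ be the column space
and the row space of $g$. For each basis $u_1,\dots,u_r$ of $C$ there is a
unique basis $v_1,\dots,v_r$ of $T$ with $g=\sum u_i\otimes v_i$. Since
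$r\le3$, there are three cases.

\emph{Case $d\ge r+2$.} Fix a word of length $d-2$ for $g$ and append $s,s$,
where $s\in\Sigma$ is arbitrary. This shows that $2\alpha(s)$ does not depend
on $s$.

\emph{Case $d=r+1$.} Here $r\ge2$. Fix $v\in\FF_2^4$ and put
$\phi(u)=\alpha(u\otimes v)-\alpha(0)$ for $u\in C$. For any basis $(u_i)$ of
$C$ and any $e_1,\dots,e_r\in\{0,1\}$ we have
\[
g=\Big(\sum_i e_iu_i\Big)\otimes v+\sum_i u_i\otimes(v_i+e_iv).
\]
This is a word of length $r+1$. Comparing it with the word in which all $e_i$
are zero, we obtain
\[
\phi\Big(\sum_ie_iu_i\Big)=\sum_{i:\,e_i=1}
\big(\alpha(u_i\otimes v_i)-\alpha(u_i\otimes(v_i+v))\big).
\]
In particular $\phi(u_1+u_2)=\phi(u_1)+\phi(u_2)$. Any two independent vectors
of $C$ extend to a basis, so $\phi=0$ by Lemma \ref{lem_add}. Thus
$\alpha(u\otimes v)=\alpha(0)$ whenever $u\in C$. Exchanging rows and columns,
the same holds whenever $v\in T$. These letters exhaust $\Sigma_{d,g}$, because
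$g+u\otimes v$ has rank $r+1$ if $u\notin C$ and $v\notin T$.

\emph{Case $d=r=3$.} The tensor $g\in C\otimes T$ identifies $T$ with the dual
of $C$. The words for $g$ are then exactly the triples $(u_i\otimes v_i)$
formed from dual bases, and $\Sigma_{3,g}$ consists of the $u\otimes v$ with
$u\in C$, $v\in T$ and $\langle v,u\rangle=1$. Fix such a letter
$u_1\otimes v_1$ and let $U=\ker v_1\subset C$. For $u\in U$ put
\[
\phi(u)=\alpha((u_1+u)\otimes v_1)-\alpha(u_1\otimes v_1).
\]
For any basis $u_2,u_3$ of $U$, the basis dual to $u_1,u_2,u_3$ has the form
$v_1,v_2,v_3$. For $e_2,e_3\in\{0,1\}$ we have the word
\[
g=(u_1+e_2u_2+e_3u_3)\otimes v_1+u_2\otimes(v_2+e_2v_1)+u_3\otimes(v_3+e_3v_1).
\]
As in the previous case, $\phi(u_2+u_3)=\phi(u_2)+\phi(u_3)$, and so $\phi=0$.
Hence $\alpha(u\otimes v)$ does not depend on $u$ when $v$ is fixed. By
symmetry it does not depend on $v$ when $u$ is fixed. For any nonzero
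$u,u'\in C$ there is $v\in T$ with
$\langle v,u\rangle=\langle v,u'\rangle=1$. Therefore $\alpha$ is constant.
\end{proof}

\begin{prop}\label{prop_kappa}
In Setup \ref{setup_G} we have $\kappa(Z,0)\le-945$.
\end{prop}

\begin{proof}
Write $[g]$ for the basis elements of the group algebra $k[G]$. The characters
identify $B=k[G][t]$ with a product of $4096$ copies of $k[t]$. Under this
identification $B$ is the coordinate ring of the normalization of $Z$, and the
coordinate ring of $Z$ is the subalgebra $A$ generated by the elements
$y_s=t[s]$, $s\in\Sigma$. Both rings are graded by $\mathbb N\times G$, and $A$
has basis $\{t^d[g]\mid\rank g\le d\}$. The map
$\theta\colon\Omega_A\to\Omega_B=B\,dt$ is graded, with $dt$ in degree $(1,0)$.

For $d\ge1$, the component of $\Omega_B$ of degree $(d,g)$ has the single basis
element $t^{d-1}[g]\,dt$. The component of $\Omega_A$ of that degree is spanned
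by the elements
\[
\varepsilon_s=t^{d-1}[g+s]\,dy_s\qquad(s\in\Sigma_{d,g}),
\]
each of which is sent by $\theta$ to $t^{d-1}[g]\,dt$. The set $\Sigma_{d,g}$
is nonempty exactly when $\rank g\le d$. So the cokernel has one basis element
for each pair $(d,g)$ with $1\le d<\rank g$, and
\[
\dim_k\coker\theta=1470+2\cdot2520=6510.
\]

We turn to the kernel, which is zero for $d=1$. Let $d\ge3$ and $\rank g\le d$.
Every word $(s_1,\dots,s_d)$ for $g$ gives $y_{s_1}\cdots y_{s_d}=t^d[g]$ in
$A$. Hence $\varepsilon_{s_1}+\dots+\varepsilon_{s_d}$ is the differential of
$t^d[g]$, whatever the word. A linear form on $(\Omega_A)_{d,g}$ thus restricts
to a balanced function $s\mapsto\alpha(\varepsilon_s)$, and is determined by
it. By Lemma \ref{lem_frame}, $(\Omega_A)_{d,g}$ has dimension at most one. As
$\theta$ is nonzero on it, $\theta$ is injective in this degree.

It remains to treat $d=2$, where we use only the $\mathbb N$-grading. The map
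$A_1\otimes A_1\to(\Omega_A)_2$, $a\otimes b\mapsto a\,db$, is onto. Its
composite with $\theta$ sends $a\otimes b$ to $ab\,dt/t$, so it has the same
kernel as the multiplication map. Since $2\ne0$, that kernel is the sum of the
antisymmetric tensors and of the symmetric tensors representing quadrics that
vanish on $Z$. A tensor of the second kind maps to half the differential of its
quadric, which is zero in $\Omega_A$. So $\ker\theta$ is a quotient of
$\bigwedge^2A_1$, and
\[
\dim_k\ker\theta\le\binom{106}{2}=5565.
\]
The kernel and cokernel are supported at the origin, and $5565-6510=-945$.
\end{proof}

\section{The counterexamples}\label{sec_main}

The curve $Z$ has only one singular point and large degree. We need the
opposite situation, in which the singular points far outnumber the degree.

\begin{prop}\label{prop_curves}
Assume $\operatorname{char}k\ne2$. There is a constant $D_0$ with the following
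property. For each $\nu\ge107$ and each positive integer $N$ invertible in $k$,
there is a reduced curve $Y_N\subset\PP^{\nu-1}$, of pure dimension one, with
\[
\deg Y_N=D_0N^{210}\qquad\text{and}\qquad
\chi(Y_N,\Omega_{Y_N})\le-945\,N^{212}.
\]
\end{prop}

\begin{proof}
We keep Setup \ref{setup_G}. Let $E$ be an elliptic curve over $k$ and let
$X=E^\Sigma$, an abelian variety of dimension $106$. Fix a projective embedding
of $X$. For each character $\psi$ of $G$ define $E_\psi\subset X$ by
\[
E_\psi=\{(p_s)_{s\in\Sigma}\mid p_s=p_0\text{ if }\psi(s)=1,\
p_s=0\text{ if }\psi(s)=-1\}.
\]
Projection to the coordinate indexed by $0\in\Sigma$ identifies the subgroup
$E_\psi$ with $E$. Two distinct characters differ at some $s\in\Sigma$, so the
corresponding curves meet only at the origin. Let $Y_1$ be the reduced union of
the $E_\psi$, and let $D_0$ be its degree.

A local parameter of $E$ at $0$ gives formal coordinates $t_s$ on $X$ at the
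origin. Put $y_s=2t_s-t_0$. These are again coordinates, with $y_0=t_0$, and
$E_\psi$ is cut out by the equations $y_s=\psi(s)y_0$. So $Y_1$ and $Z$ have
isomorphic complete local rings at the origin, and $Y_1$ is smooth elsewhere.

Multiplication by $N$ on $X$ is \'etale, and its kernel $X[N]$ has $N^{212}$
points \cite[\S6]{Mumford}. Let $Y_N$ be the inverse image of $Y_1$. It is
reduced, and its singular points are the points of $X[N]$. At each of them the
complete local ring is that of $Z$ at $0$. The inverse image of $E_\psi$ is
$E_\psi+X[N]$, a disjoint union of $N^{212}/N^2=N^{210}$ translates of
$E_\psi$. Translation preserves the degree of a curve, so
$\deg Y_N=D_0N^{210}$. The normalization of $Y_N$ is a disjoint union of
elliptic curves, so the first term on the right of \eqref{euler} vanishes. By
Proposition \ref{prop_kappa},
\[
\chi(Y_N,\Omega_{Y_N})=N^{212}\kappa(Z,0)\le-945\,N^{212}.
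\]

It remains to move $Y_N$ into $\PP^{\nu-1}$. If the ambient projective space
has dimension at most $\nu-1$, we embed it linearly. Otherwise, consider the
closure of the union of all secant lines and all embedded tangent spaces of
$Y_N$. The secant lines, and the tangent lines at smooth points, sweep out a
set of dimension at most three. The finitely many remaining tangent spaces have
dimension at most $106\le\nu-1$. A general linear subspace of codimension $\nu$
misses this closed set. Projection from it embeds $Y_N$ in $\PP^{\nu-1}$ and
preserves the degree.
\end{proof}

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic not two. For every
$\nu\ge107$ and every integer $M\ge0$, there is a complete reduced local
$k$-algebra $R$ of dimension one, with residue field $k$ and smooth branches,
such that $\edim R=\nu$ and
\[
\ell(\bar R/\cond)>\nu\,\ell(R/\cond)+M.
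\]
In particular, $R$ is Cohen-Macaulay, $\bar R$ is finite over $R$, and Wilf's
inequality fails for $R$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm_curve} to the curve $Y_N$ of Proposition
\ref{prop_curves}. The resulting ring satisfies
\[
W(R)\le N^{210}\big((\nu-1)D_0-945\,N^2\big).
\]
The right side is less than $-M$ once $N$ is large.
\end{proof}

\section{Applications and questions}\label{sec_app}

The zerodivisors in Theorem \ref{main} can be removed, at the price of
completeness.

\begin{cor}\label{cor_domain}
For $k$, $\nu$ and $M$ as in Theorem \ref{main}, there is a one dimensional
Noetherian local domain $R'\subset k(t)$, with residue field $k$ and finite
normalization, such that $\edim R'=\nu$ and $W(R')<-M$.
\end{cor}

\begin{proof}
Let $R$ be as in Theorem \ref{main}, with $e$ branches. Let $T$ be the
semilocal ring of $k[t]$ at $e$ distinct points, and identify its completion
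with $\bar R=k[[t]]^e$. Put $R'=T\cap R$ and $\cond'=T\cap\cond$. For every
$j\ge1$ we have $T/\cond'^j=\bar R/\cond^j$, and hence
$R'/\cond'^j=R/\cond^j$.

As $T/\cond'$ is finite dimensional and $\cond'\subset R'$, the ring $T$ is
finite over $R'$. So $R'$ is Noetherian by the Eakin--Nagata theorem, and $T$
is its normalization. It is local, because $R'/\cond'$ is local and $\cond'$
lies in the Jacobson radical of $T$. Its completion is $R$, so $\edim R'=\nu$.
Finally, $R/\cond$ contains no nonzero ideal of $\bar R/\cond$, so $\cond'$ is
the conductor of $R'$. Thus $W(R')=W(R)$.
\end{proof}

Stability also shows that a bound of the shape \eqref{wilf} survives with a
larger coefficient. The proof is a degeneration to monomial ideals in the
manner of Lech \cite{Lech}.

\begin{prop}\label{prop_upper}
Let $(R,\m)$ be any Cohen-Macaulay local ring of dimension one with $\bar R$
finite over $R$, and let $\nu=\edim R$. Then
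\[
\ell(\bar R/\cond)\le(2^\nu-1)\,\ell(R/\cond).
\]
\end{prop}

\begin{proof}
We may assume $R\ne\bar R$. Write $\operatorname{gr}_\m(R)$ as a quotient of
$Q=(R/\m)[X_1,\dots,X_\nu]$ and fix a monomial order on $Q$. For an
$\m$-primary ideal $J$, pull back to $Q$ the ideal of leading forms of $J$, and
let $\mathfrak b(J)$ be the initial monomial ideal of the result. Then
$\ell(R/J)=\ell(Q/\mathfrak b(J))$ and
$\mathfrak b(J)^2\subseteq\mathfrak b(J^2)$. The squares of the monomials in
$\mathfrak b(J)$ generate an ideal of colength $2^\nu\ell(R/J)$. Hence
$\ell(R/J^2)\le2^\nu\ell(R/J)$. Now take $J=\cond$, and use
$\ell(\bar R/\cond)=\ell(\cond/\cond^2)$ from Lemma \ref{lem_stable}.
\end{proof}

Theorem \ref{main} and Proposition \ref{prop_upper} leave a wide gap. Our
argument makes the difference of the two sides of \eqref{wilf} large, but it
does not show that their ratio stays away from one. We have also not proved
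that $107$ is optimal.

\begin{ques}
What is the smallest embedding dimension in which Wilf's inequality fails? Is
there an absolute constant $C$ such that
$\ell(\bar R/\cond)\le C\edim(R)\,\ell(R/\cond)$ for all $R$?
\end{ques}

The domains of Corollary \ref{cor_domain} are analytically reducible. The case
closest to Wilf's original conjecture is therefore still undecided.

\begin{ques}
Does Wilf's inequality hold for every complete local subalgebra of $k[[t]]$
with normalization $k[[t]]$?
\end{ques}

\end{document}
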